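\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\title[Weights and suspensions]{Weights of zero-divisors, cohomology operations, and suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\swgt}{\mathrm{swgt}}
\newcommand{\genus}{\mathfrak{genus}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
Farber and Grant proved that a stable cohomology operation of excess at least $n$ turns the zero-divisor $1\times u-u\times 1$ of degree $n$ into a class of $\TC$-weight at least two. We derive their theorem directly from the definition of a stable operation, by attaching two cones and recognising the result as a suspension. The proof needs neither the Mayer--Vietoris sequence nor the compatibility of operations with connecting homomorphisms. It also shows that any operation which vanishes on suspensions, stable or not, at least doubles weights with respect to any fibration.
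\end{abstract}

\maketitle

\section{Introduction}

To plan the motion of a mechanical system with configuration space $X$ is to choose a path between any two given points of $X$. Such a choice is a section of the fibration
\begin{equation}\label{path}
\pi\co X^I\to X\times X,\qquad \pi(\gamma)=(\gamma(0),\gamma(1)).
\end{equation}
Farber's topological complexity $\TC(X)$ counts the open sets needed to cover $X\times X$ if the choice is to be continuous on each of them \cite{Far03}. It exceeds the length of any nonzero product of zero-divisors, that is, of classes in the kernel of $\pi^*$.

This estimate improves when some factors can be counted more than once. For the Lusternik--Schnirelmann category the idea is due to Fadell and Husseini \cite{FH92}, and it was developed by Rudyak \cite{Rud99} and Strom \cite{Str97}. Farber and Grant defined weights for an arbitrary fibration in \cite{FG07}. The main theorem of their paper \cite{FG08} says that stable cohomology operations produce zero-divisors of weight at least two; with it they computed $\TC$ for many lens spaces.

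The purpose of this note is to prove that theorem more simply. The proof in \cite{FG08}, which is the simplest we know in the literature, has three steps. Local sections of a pull-back of (\ref{path}) are translated into homotopies. The Mayer--Vietoris sequence then writes the pulled-back zero-divisor as $\delta(w)$. Finally the operation is moved past $\delta$. The last step quotes a standard fact whose proof is not formal: an operation need not come from a cochain map, so one first has to describe $\delta$ geometrically in terms of a suspension isomorphism. Another criterion for weight two, due to Grant and Mescher \cite{GM20}, uses the Mayer--Vietoris sequence of a fibrewise join.

Our proof replaces the three steps by one construction. A class which vanishes on two subcomplexes covering a space extends over the cones on them. The union of the two cones deforms onto a suspension, and there the operation is zero by the definitions of stability and excess. The classes $w$ and $\delta(w)$ never appear.

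The construction is borrowed from the theory of category. It is classical that a map which is null-homotopic on each of two open sets covering a complex factors through a suspension, and that a union of two contractible subcomplexes has the homotopy type of a suspension; see \cite{BG62}, \cite{Gan67}, \cite{CLOT}. The link between weight two and vanishing on suspensions goes back to \cite{Rud99} and \cite{Str97}. The simplification is therefore a modest one, and it lies in what has to be proved or quoted. Our suspension is the one that underlies $\delta$, and if the compatibility with $\delta$ is taken for granted, the closing computation of \cite{FG08} is already a single line.

Weights are recalled in \S\ref{secweight} and the theorem is proved in \S\ref{secmain}. In \S\ref{secgen} we apply the same argument to other fibrations and to unstable operations, and we check that the hypothesis on the excess cannot be weakened. The Appendix contains the usual proof that stable operations are additive.

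{\em Cohomology is singular, and $R$ and $S$ are arbitrary abelian groups. The space $X$ is path-connected; auxiliary spaces need not be. Cones $CD$ and suspensions $\Sigma D$ are unreduced, and the cone on the empty set is a point.}

\section{Weights with respect to a fibration}\label{secweight}

Let $p\co E\to B$ be a fibration and $f\co Y\to B$ a map. The inequality $\genus(f^*p)\le k$ for the Schwarz genus \cite{Sch66} of the pull-back means that $Y$ is a union of $k$ open sets, over each of which $f$ lifts to $E$. In this notation $\TC(X)=\genus(\pi)$.

\begin{definition}[\cite{FG07}, \cite{FG08}]\label{defweight}
The weight $\wgt_p(v)$ of a class $v\in H^*(B;R)$ is the supremum of the integers $k\ge 0$ such that $f^*(v)=0$ whenever $\genus(f^*p)\le k$. The weight with respect to (\ref{path}) is called the $\TC$-weight.
\end{definition}

A class is zero exactly when it is zero on every path component. It therefore makes no difference whether the spaces $Y$ in this definition are required to be path-connected.

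If $\phi\co U\to E$ lifts $f$ over $U\subseteq Y$, then $f^*(v)|_U=\phi^*p^*(v)$. Hence
\begin{equation}\label{lift}
\text{if $p^*(v)=0$, then $f^*(v)$ vanishes on every set over which $f$ lifts.}
\end{equation}

For $u\in H^n(X;R)$ write
$$\overline u=1\times u-u\times 1=p_2^*(u)-p_1^*(u)\in H^n(X\times X;R),$$
where $p_1,p_2$ are the projections. The end-point maps $p_1\pi$ and $p_2\pi$ are homotopic, so $\pi^*(\overline u)=0$.

\section{Cones, suspensions and $\TC$-weights}\label{secmain}

We use three textbook facts.
\begin{itemize}
\item[(a)] If $Y$ is the union of open sets $U$ and $V$, the singular simplices lying in $U$ or in $V$ span a subcomplex whose inclusion in the singular chain complex of $Y$ is a chain homotopy equivalence \cite[Proposition 2.21]{Hat02}.
\item[(b)] The simplicial and singular cohomology groups of a $\Delta$-complex are naturally isomorphic \cite[Theorem 2.27 and \S 3.1]{Hat02}.
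\item[(c)] A contractible subcomplex of a contractible CW complex is a strong deformation retract of it \cite[Proposition 0.16 and Corollary 0.20]{Hat02}.
\end{itemize}

\begin{lemma}\label{cones}
Let $Y$ be the union of open sets $U$ and $V$, and let $v\in H^n(Y;R)$, $n\ge1$, vanish on $U$ and on $V$. Then there are a CW complex $D$, maps
$$Y\stackrel{j}{\longleftarrow}W\stackrel{q}{\longrightarrow}\Sigma D$$
and a class $z\in H^n(\Sigma D;R)$ such that $j^*(v)=q^*(z)$, and $j^*$ is an isomorphism for all coefficient groups.
\end{lemma}

\begin{proof}
Let $K$ and $L$ be the $\Delta$-complexes formed by the singular simplices of $Y$ lying in $U$ and in $V$ respectively. Put $W=K\cup L$ and $D=K\cap L$. By (a) and (b), the evaluation map $j\co W\to Y$ induces isomorphisms in cohomology.

Attach cones to $K$ and to $L$, obtaining $Z=CK\cup CL\supseteq W$. The class $j^*(v)$ extends to $Z$. Indeed, let $c$ be a cocycle representing $v$, with $c|_U=da$ and $c|_V=db$. Extend $c$ from $W$ to $Z$ by giving it the value $a(\tau)$ on the cone over each $(n-1)$-simplex $\tau$ of $K$, and likewise with $b$ for $L$. The extension is a cocycle, because $\partial(C\sigma)=\sigma-C(\partial\sigma)$ for every $n$-simplex $\sigma$.

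By (c), each of $CK$ and $CL$ deforms onto the cone over $D$ which it contains. Both deformations fix $CK\cap CL=D$, so together they deform $Z$ onto $\Sigma D$. Take for $q$ the restriction to $W$ of the resulting retraction, and for $z$ the restriction to $\Sigma D$ of the extended class.
\end{proof}

\begin{definition}[see \cite{MT}, \cite{FG08}]\label{defexcess}
A stable cohomology operation of degree $i$ is a family of natural transformations $\theta\co H^m(-;R)\to H^{m+i}(-;S)$, $m\in\Z$, which preserve reduced classes and commute with the suspension isomorphisms $\widetilde H^m(D)\cong\widetilde H^{m+1}(\Sigma D)$. Its excess satisfies $e(\theta)\ge n$ if $\theta$ is zero on all classes of degree less than $n$.
\end{definition}

For instance, $e(Sq^i)=i$, and a Bockstein homomorphism has excess at least one. Stable operations are additive (Lemma \ref{additive}), so naturality gives $\theta(\overline u)=\overline{\theta(u)}$.

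For $n\ge 1$, every class in $H^n(\Sigma D;R)$ is the suspension of a class of degree $n-1$; if $D$ is empty, the group is zero. Definition \ref{defexcess} therefore gives at once:
\begin{equation}\label{vanish}
\text{if $e(\theta)\ge n\ge1$, then $\theta$ is zero on $H^n(\Sigma D;R)$ for every CW complex $D$.}
\end{equation}

We can now prove the main theorem.

\begin{thm}[Farber--Grant {\cite[Theorem 6]{FG08}}]\label{main}
Suppose that the stable operation $\theta\co H^*(-;R)\to H^{*+i}(-;S)$ satisfies $e(\theta)\ge n$. Then, for every $u\in H^n(X;R)$, the class
$$\theta(\overline u)=1\times\theta(u)-\theta(u)\times 1\in H^{n+i}(X\times X;S)$$
satisfies $\wgt_\pi(\theta(\overline u))\ge 2$.
\end{thm}

\begin{proof}
If $n\le0$ then $\overline u=0$, so assume $n\ge1$. Let $f\co Y\to X\times X$ satisfy $\genus(f^*\pi)\le2$. By (\ref{lift}), Lemma \ref{cones} applies to $v=f^*(\overline u)$. By naturality and (\ref{vanish}),
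$$j^*\theta(v)=\theta(j^*v)=\theta(q^*z)=q^*\theta(z)=0.$$
Since $j^*$ is injective, $f^*\theta(\overline u)=\theta(v)=0$.
\end{proof}

\section{Other fibrations and unstable operations}\label{secgen}

The proof of Theorem \ref{main} used only property (\ref{vanish}) of $\theta$, and only the relation $\pi^*(\overline u)=0$ for the class. This leads to a more general statement.

\begin{thm}\label{double}
Let $\theta\co H^n(-;R)\to H^m(-;S)$, $n\ge1$, be a natural transformation, not necessarily stable or additive, which is zero on $H^n(\Sigma D;R)$ for every CW complex $D$. Then
$$\wgt_p(\theta(v))\ge 2\cdot\wgt_p(v)$$
for every fibration $p\co E\to B$ and every $v\in H^n(B;R)$.
\end{thm}

\begin{proof}
Let $1\le k\le\wgt_p(v)$, and suppose that $f\co Y\to B$ lifts over each member of an open cover $U_1,\dots,U_{2k}$ of $Y$. By Definition \ref{defweight}, the class $f^*(v)$ vanishes on $U_1\cup\dots\cup U_k$ and on $U_{k+1}\cup\dots\cup U_{2k}$. Lemma \ref{cones} gives $j^*f^*\theta(v)=q^*\theta(z)=0$, and so $f^*\theta(v)=0$.
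\end{proof}

For stable $\theta$ this inequality can also be obtained by the Mayer--Vietoris argument of \cite{FG08}. For category weight, multiplicative inequalities of this kind are due to Strom \cite{Str97}.

The weight with respect to the based path fibration of $X$ is the strict category weight $\swgt$ of \cite{Rud99}. The total space of this fibration is contractible, so by (\ref{lift}) every class of positive degree has $\swgt\ge1$. Theorem \ref{double} thus contains the result of Appendix A of \cite{FG08}, which extends \cite[Theorem 3.12]{FH92} and \cite[Corollary 4.7]{Rud99}:

\begin{cor}
If $\theta$ is stable, $e(\theta)\ge n\ge1$ and $u\in H^n(X;R)$, then $\swgt(\theta(u))\ge2$.
\end{cor}

Finally, suspensions show that the hypothesis of Theorem \ref{main} is necessary.

\begin{prop}
Let $\theta$ be a stable operation and $n\ge1$. If $\wgt_\pi(\theta(\overline u))\ge2$ for all $X$ and all $u\in H^n(X;R)$, then $e(\theta)\ge n$.
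\end{prop}

\begin{proof}
Take $X=\Sigma D$, where $D$ is a nonempty CW complex, and define $f\co X\to X\times X$ by $f(x)=(x_0,x)$ for a fixed $x_0\in X$. Two contractible open sets cover $X$, and a contraction of either to $x_0$ within $X$ provides a lift of $f$ over it. Thus $\genus(f^*\pi)\le2$. Since $f^*(\overline u)=u$, we get $\theta(u)=f^*\theta(\overline u)=0$ for all $u\in H^n(\Sigma D;R)$.

Now let $w$ be a class of degree $m<n$ on a space $Y$. By CW approximation we may take $Y$ to be a CW complex. Adjoin a disjoint base point and regard $w$ as a reduced class. Its $(n-m)$-fold suspension is killed by $\theta$, so $\theta(w)=0$ by stability.
\end{proof}

\section*{Appendix: Additivity of stable operations}

The following standard fact is needed only to identify $\theta(\overline u)$ with $\overline{\theta(u)}$. It is used for the same purpose in \cite{FG08}.

\begin{lemma}\label{additive}
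A stable operation $\theta$ satisfies $\theta(a+b)=\theta(a)+\theta(b)$.
\end{lemma}

\begin{proof}
Pass to a CW approximation, adjoin a disjoint base point, and suspend. Since $\theta$ commutes with the suspension isomorphism, which is additive, we may assume that $a$ and $b$ are reduced classes on a suspension $T$. Let $\nu\co T\to T\vee T$ be the pinch map and $i_1,i_2\co T\to T\vee T$ the inclusions, so that $\nu^*=i_1^*+i_2^*$ on reduced cohomology. Choose a reduced class $c$ with $i_1^*(c)=a$ and $i_2^*(c)=b$. Then
$$\theta(a+b)=\theta(\nu^*c)=\nu^*\theta(c)=i_1^*\theta(c)+i_2^*\theta(c)=\theta(a)+\theta(b).\qedhere$$
\end{proof}

\end{document}
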